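# Symplectic cohomology of arbitrary cAₙ singularities: a growth dichotomy and counterexamples to the Evans–Lekili conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the symplectic cohomology of the Milnor fibre of an isolated singularity $uv=g(x,y)$ has bounded ranks if and only if the curve $g=0$ is topologically quasihomogeneous. This decides the Evans–Lekili conjecture for every isolated $cA_n$ singularity. Constant rank always implies the existence of a small resolution, but the converse fails in infinitely many cases for each $n\ge2$. We also compute all ranks for $g=x^q+y^r+x^2y^2$ and disprove a refinement of the conjecture due to Lekili and Ueda.

## 1. Introduction

Every isolated $cA_n$ singularity has the form $X_g=\{uv=g(x,y)\}$, where $g$ is a reduced germ of multiplicity $n+1\ge2$. Let $F_g$ be its Milnor fibre and $L_g$ its contact link, and put
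$$s_k(g)=\dim_{\mathbb C}SH^k(F_g).$$

**Conjecture** (Evans–Lekili [EL, Conj. 1.4]). *An isolated compound Du Val singularity has a small resolution with $\ell$ exceptional curves if and only if the symplectic cohomology of its Milnor fibre has rank $\ell$ in every negative degree.*

Lekili and Ueda proposed a refinement [LU1, Conj. 5.3]. In the form recorded in [APZ], it says that
$$\dim SH^{2k}(F)=b_2(L)+\sum_i\dim SH^{2k}(F_i)\qquad(k\le0),$$
where the $F_i$ are the Milnor fibres of the singular points of a small $\mathbb Q$-factorialization.

**Previous results.** Evans and Lekili verified their conjecture for several families of invertible polynomials. The best previous result for $cA_n$ singularities known to us is due to Adaloglou, Pasquotto and Zanardini [APZ]. For $g$ of Fermat, chain or loop type they prove the following.

- The numbers $s_k(g)$, $k\le 1$, are given by explicit periodic formulas (Theorems A–C).
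- The Evans–Lekili conjecture holds (Theorem D), as does its refinement.
- Two such singularities have contactomorphic links exactly when they are deformation equivalent (Theorem E).

Further computations for weighted homogeneous singularities appear in [LU1, FY, GS].

**New results.** We remove the quasihomogeneity hypothesis. Call $g$ *topologically quasihomogeneous* if it has the embedded topological type of a weighted homogeneous curve singularity.

**Theorem 1.** *Let $X_g$ be any isolated $cA_n$ singularity.*

*(a) If $g$ is topologically quasihomogeneous, then $s_k(g)$ is periodic for $k\le1$.*

*(b) Otherwise there is $c>0$ such that $\sum_{k=1}^{D}s_{-k}(g)\ge cD^2$ for all large $D$. In particular, the ranks in negative degrees are unbounded.*

Part (a) follows from [APZ] by equisingularity. Part (b) is the main result.

**Theorem 2.** *For any isolated $cA_n$ singularity $X_g$, the following are equivalent.*

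1. *$s_k(g)=\ell$ for all $k<0$.*
2. *$X_g$ has a small resolution with $\ell$ exceptional curves, and $g$ is topologically quasihomogeneous.*
3. *$\ell=n$, and $g$ has the topological type of $x^{n+1}+y^{a(n+1)}$ or $y(x^n+y^{an})$ for some $a\ge1$.*

*Thus the "if" direction of the Evans–Lekili conjecture holds for all isolated $cA_n$ singularities. The "only if" direction fails for infinitely many topological types for each $n\ge2$.*

**Theorem 3.** *Let $g_{q,r}=x^q+y^r+x^2y^2$ with $\frac1q+\frac1r<\frac12$. Put*
$$h(j)=1+\lfloor j/2\rfloor-\lceil j/q\rceil-\lceil j/r\rceil,$$
*and let $e(j)$ be the number of entries of $(2,q,r)$ that are even and divide $j$. Set $v_0=v_1=0$, $v_2=h(4)+2$, and for $j\ge3$*
$$v_j=\begin{cases}h(j)&j\text{ odd},\\ h(j+2)+e(j)&j\text{ even}.\end{cases}$$
*Then $s_k=0$ for $k>3$, $s_3=q+r+1$, and $s_{3-j}=v_j+v_{j-1}$ for $j\ge1$. In particular, $s_{-k}=(1-\frac2q-\frac2r)k+O(1)$.*

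For example, $x^6+y^6+x^2y^2$ has four smooth branches, $y\approx\pm ix^2$ and $x\approx\pm iy^2$. The threefold therefore has a small resolution with three exceptional curves. Its ranks are:

| $k$ | 1 | 0 | −1 | −2 | −3 | −4 | −5 | −6 | −7 | −8 | −9 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $s_k$ | 3 | 3 | 3 | 4 | 5 | 4 | 3 | 4 | 5 | 6 | 7 |

Both conjectures predict $s_{-2}=3$, so both are false.

**Corollary 4.** *(a) If the link of an arbitrary isolated $cA_n$ singularity is contactomorphic to the link of a quasihomogeneous one, then the two singularities are deformation equivalent, up to coordinate changes.*

*(b) The links $L_{g_{q,r}}$ with $q\le r$ and $\frac1q+\frac1r<\frac12$ are pairwise non-contactomorphic.*

We do not obtain a closed formula for $s_k(g)$ for every $g$, and we make no claim about types $cD$ and $cE$.

**Outline.** We express $SH^*(F_g)$ through powers of the Serre bimodule of the Fukaya–Seidel category of $g$. If $g$ is not topologically quasihomogeneous, a power of its monodromy twists along an interior curve of the Milnor fibre of $g$. Local systems on that curve give many independent traces, and the Karoubi operator transfers this lower bound to $SH^*(F_g)$.

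## 2. Known facts about the singularities

Let $\Sigma$ be the Milnor fibre of the curve $g$. Choose a distinguished basis of exact vanishing cycles $V_1,\dots,V_\mu\subset\Sigma$. Write $\delta_C$ for the right-handed Dehn twist along $C$, so that the monodromy is $\varphi=\delta_{V_1}\cdots\delta_{V_\mu}$. Write $i(\cdot,\cdot)$ for geometric intersection number.

**(S1)** $X_g$ has a small resolution if and only if all branches of $g$ are smooth. There are then $n$ exceptional curves [Ka].

**(S2)** If $g_0$ and $g_1$ have the same topological type, then $X_{g_0}$ and $X_{g_1}$ are deformation equivalent. Their links are contactomorphic and their Milnor fibres are Liouville homotopic.

Indeed, $g_0$ and $g_1$ are joined by equisingular families [Za]. In these the Milnor number and multiplicity are constant, so $uv-g_t$ is $\mu^*$-constant. It is therefore Whitney equisingular [Te] and has a locally uniform Milnor radius.

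Every singular reduced weighted homogeneous $g$ has the topological type of some $x^\epsilon y^{\epsilon'}(x^a+y^b)$ with $\epsilon,\epsilon'\in\{0,1\}$. So it has the type of one of the polynomials treated in [APZ].

**(S3)** For some $N\ge2$, the map $\varphi^N$ is freely isotopic to
$$\prod_{C\in\mathcal C}\delta_C^{\,k_C},\qquad k_C\ge1,$$
where $\mathcal C$ is a set of disjoint, pairwise non-isotopic simple closed curves, none contractible or boundary-parallel. The map $\varphi$ permutes their isotopy classes [AC; EN, §13].

If $\mathcal C=\emptyset$, the exterior of the link of $g$ is Seifert fibred. The classification of such links then shows that $g$ is topologically quasihomogeneous [BM, EN].

**(S4)** The $V_j$ form a basis of $H_1(\Sigma)$, and their Dynkin diagram is connected [AGV].

**(S5)** The space $\bigoplus_{k\ge k_0}SH^k(F_g)$ is finite-dimensional for every $k_0$.

Indeed, take a log resolution of $X_g$. Its discrepancies $a_i$ are positive. McLean [McL, §5] constructs a contact form whose closed Reeb orbits form compact isolated families, finitely many for each tuple of multiplicities $(d_i)$. Their Conley–Zehnder indices are $2\sum(a_i+1)d_i$ up to a bounded error. Only finitely many families contribute in degrees $\ge k_0$.

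**(S6)** For $k\le1$, the number $s_k(g)$ is a contact invariant of $L_g$ [EL, §4; APZ, §5.2 and Appendix A].

## 3. Cyclic powers of bimodules

We work over a field of characteristic zero, and tensor products are derived. For a dg algebra $A$ and a bimodule $P$, put $\operatorname{Tr}_A(P)=P\otimes_{A^e}A$, and write $P^m$ for the $m$-th tensor power over $A$.

For cofibrant $P$, cyclic permutation with Koszul signs is an operator $t$ on $\operatorname{Tr}_A(P^m)$ with $t^m=1$. Define
$$\operatorname{Cyc}_m(A,P)=H_*\big(\operatorname{Tr}_A(P^m)\big)^{t}.$$
This is Morita invariant. An even shift of $P$ changes only its grading.

The tensor algebra $T=T_A(P)$ has the bimodule resolution
$$0\to T\otimes_AP\otimes_AT\to T\otimes_AT\to T\to0.\tag{1}$$
Applying $\operatorname{Tr}_T$ gives, in weight $m\ge 1$, the cone of $1-t$ on $\operatorname{Tr}_A(P^m)$. Hence
$$HH_j(T_A(P))\cong HH_j(A)\oplus\bigoplus_{m\ge1}\Big(\operatorname{Cyc}_m(A,P)_j\oplus\operatorname{Cyc}_m(A,P)_{j-1}\Big).\tag{2}$$

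**Lemma 3.1.** *Let $A$ be smooth and proper and let $P$ be invertible. Then $\operatorname{Cyc}_m(A,P)$ is finite-dimensional and lies in degrees $[-Cm,Cm]$, with $C$ independent of $m$. It is dual to $\operatorname{Cyc}_m(A,P^{-1})$.*

*Proof.* The bimodule $P$ is perfect, so it is a retract of a finite extension of shifts of $A\otimes A$. Thus $\operatorname{Tr}_A(P^m)$ is a retract of a finite extension of shifts of $A^{\otimes m}$ by amounts $O(m)$. This proves the first assertion.

Write $\operatorname{Tr}_A(P_1\otimes_A\cdots\otimes_AP_m)$ as a composite of four functors: $m$ coevaluations, $P_1\boxtimes\cdots\boxtimes P_m$, a cyclic permutation, and $m$ evaluations. For perfect $P_i$, all four have right adjoints on perfect modules, because $A$ is smooth and proper.

The right adjoint of the composite is given by the dual complex. On the other hand, the right adjoints of evaluation and coevaluation are again duality data for $A$, and duality data are canonically unique. So the right adjoint of the composite is also the trace of the right adjoints of the $P_i$, in reverse order.

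This identification commutes with cyclic relabelling of the factors. Take all $P_i=P$ and pass to invariants. ∎

Now let $A\to B$ be a map of dg algebras. Put
$$P=\operatorname{Cone}(A\to B)[1],\qquad Q=\operatorname{Cone}(B\otimes_AB\to B).$$
The natural map $\sigma:B\to Q$ induces maps $\sigma_*:H_*\operatorname{Tr}_B(Q^{m-1})\to H_*\operatorname{Tr}_B(Q^m)$.

**Lemma 3.2.** *Let $m\ge2$. Suppose $H_*\operatorname{Tr}_B(Q^m)$ has $s$ linearly independent $t$-invariant functionals that vanish on the image of $\sigma_*$. Then*
$$\dim\operatorname{Cyc}_{m-1}(A,P)+\dim\operatorname{Cyc}_m(A,P)\ge s.$$

*Proof.* We use relative noncommutative forms and the Karoubi operator, as in [CQ]. Replace $B$ by a semifree extension of $A$. Then $P=(B/A)[1]$ and $Q=\Omega^1_{B/A}[1]$ are semifree bimodules over $A$ and $B$ respectively.

The algebra $T_B(Q)$ is the algebra of relative forms. It has an odd derivation $d$ with $d^2=0$ and $d|_A=0$. Its weight $l$ part $Q^l=B\otimes_AP^l$ is spanned by the forms $x_0\,dx_1\cdots dx_l$.

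Put $C_l=Q^l/[A,Q^l]$. Consider the sequences $A\to B\to B/A$ and $\Omega^1_{B/A}\to B\otimes_AB\to B$. Tensoring them with $P^l$ and $Q^l$ respectively, and taking traces, gives exact sequences for $l\ge1$:
$$0\to\operatorname{Tr}_A(P^l)\to C_l\xrightarrow{\,d\,}\operatorname{Tr}_A(P^{l+1})[-1]\to0,\tag{3}$$
$$0\to\operatorname{Tr}_B(Q^{l+1})[-1]\xrightarrow{\,b\,}C_l\to\operatorname{Tr}_B(Q^l)\to0.\tag{4}$$
Here $b(\omega\,dx)=(-1)^{|\omega|}[\omega,x]$. The connecting map of (4) is $\pm\sigma_*$.

Regard $b$ as a map $C_{l+1}\to C_l$. Then $b^2=0$, so the chain map $\kappa=1-bd-db$ commutes with $b$ and $d$. The Leibniz rule gives $(bd+db)(\omega\,dx)=[\omega,dx]$, that is,
$$\kappa(\omega\,dx)=(-1)^{|\omega||dx|}\,dx\;\omega.$$
Therefore $\kappa$ acts on (3) and (4), and induces $t$ on all four outer terms.

By (3), $(\kappa^l-1)(\kappa^{l+1}-1)=0$ on $C_l$. So taking generalized $1$-eigenspaces is exact. Let $H$ be this eigenspace in $H_*(C_{m-1})$. Sequence (3) gives
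$$\dim H\le\dim\operatorname{Cyc}_{m-1}(A,P)+\dim\operatorname{Cyc}_m(A,P).$$
Sequence (4) embeds the cokernel of $\sigma_*:\operatorname{Cyc}_{m-1}(B,Q)\to\operatorname{Cyc}_m(B,Q)$ in $H$. That cokernel has dimension at least $s$. ∎

The functionals will be characters. The next lemma also holds in the $\mathbb Z/2$-graded setting.

**Lemma 3.3.** *Let $X$ be a right $B$-module with finite-dimensional cohomology. Let $\rho:X\otimes_BQ\to X$ be an even quasi-isomorphism, with iterates $\rho^{(m)}:X\otimes_BQ^m\to X$. There is a $t$-invariant functional $\chi$ on $H_*\operatorname{Tr}_B(Q^m)$ such that*
$$\chi([f])=\operatorname{str}_{H^*X}\big(x\mapsto\rho^{(m)}(x\otimes f)\big)\qquad\text{for }f\in H^*(Q^m).$$
*If $\sigma_X:X\to X\otimes_BQ$ is zero in the derived category, then $\chi\circ\sigma_*=0$.*

*Proof.* For any bimodule $U$, a morphism $X\otimes_BU\to X$ is the same as a bimodule morphism $U\to X^\vee\otimes X$. Applying $\operatorname{Tr}_B$ and then the evaluation on $X\otimes_BX^\vee$ gives a functional on $H_*\operatorname{Tr}_B(U)$. It is natural in $U$, and on classes from $H^*(U)$ it is the supertrace. Let $\chi$ be the functional attached to $\rho^{(m)}$.

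The map $\rho$ makes $X$ a $T_B(Q)$-module, and $\chi$ factors through the character of this module on $HH_*(T_B(Q))$. The image of $1-t$ vanishes there, so $\chi$ is invariant.

By naturality, $\chi\circ\sigma_*$ is attached to a morphism that factors through $\sigma_{X\otimes_B Q^{m-1}}$. This is zero if $\sigma_X=0$, because $X\otimes_BQ^{m-1}\simeq X$. ∎

## 4. The wrapped Fukaya category of $F_g$

Let $B=\bigoplus_{i,j}CF^*(V_i,V_j)$ be the $\mathbb Z$-graded Fukaya algebra of the vanishing cycles in $\Sigma$. Let $A\subset B$ be Seidel's directed subalgebra [Se1]. We use dg models for both.

The algebra $A$ is smooth and proper, and $HH_*(A)=\mathbb C^\mu$ in degree $0$. Its Serre bimodule is $S=A^\vee$, with inverse $A^!=\mathrm{RHom}_{A^e}(A,A^e)$. Poincaré duality gives an equivalence of $A$-bimodules [Se2, Se3]
$$B/A\simeq S[-1].\tag{5}$$

We use the following results. All categories are idempotent-completed and triangulated.

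**(W1)** Wrapped Fukaya categories of Weinstein sectors take products to tensor products, and take gluing along a Weinstein hypersurface to a homotopy pushout. Removing a Weinstein stop gives the quotient by the image of its Orlov functor. The category of the sector of a Lefschetz fibration is its Fukaya–Seidel category, generated by the thimbles [GPS, §1].

**(W2)** The Orlov functor of a swappable Weinstein stop, such as the fibre of a Lefschetz fibration, is spherical. In particular its twist is invertible [Sy, Thm. 1.3].

**(W3)** For a graded Weinstein $6$-manifold $F$, the category $\mathcal W=\mathcal W(F)$ is smooth, $\mathcal W^!\simeq\mathcal W[-3]$, and $HH_j(\mathcal W)\cong SH^{3-j}(F)$ [Ga, CDGG].

**Proposition 4.1.** *For every $g$, we have $\mathcal W(F_g)\simeq\operatorname{Perf}T_A(S^{-1}[2])$. Consequently, with $Z_m=\operatorname{Cyc}_m(A,S^{-1}[2])$,*
$$SH^{3-j}(F_g)\cong HH_j(A)\oplus\bigoplus_{m\ge1}\big((Z_m)_j\oplus(Z_m)_{j-1}\big).\tag{6}$$

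The algebra $T_A(S^{-1}[2])$ is Keller's $3$-Calabi–Yau completion [Kel]. The statement is the expected Koszul dual of Seidel's double suspension theorem [Se2], and cases of it are proved in [Li1, Li2, LU2]. We give a proof that needs no homogeneity.

*Proof.* **Step 1: a pushout.** Let $\tilde g$ be a Morsification whose critical values are much smaller than $\varepsilon$. Up to deformation, $F_g=\{\tilde g(x,y)=\varepsilon+uv\}$. This is the fibre product of the Lefschetz fibrations $\tilde g$ and $\varepsilon+uv$, whose fibres are $\Sigma$ and $T^*S^1$. Let $E$ and $E'$ be their sectors.

Cut the base along the line $\operatorname{Re}=\varepsilon/2$. Each fibration is trivial over the half containing the critical values of the other. So $F_g$ is the union of $E\times T^*S^1$ and $\Sigma\times E'$, glued along $\Sigma\times T^*S^1$.

Put $\mathcal A=\mathcal W(E)=\operatorname{Perf}A$ and $\mathcal R=\mathcal W(\Sigma)$. We have $\mathcal W(T^*S^1)=\operatorname{Perf}\mathbb C[z^{\pm1}]$ and $\mathcal W(E')=\operatorname{Perf}\mathbb C$. The cotangent fibre meets the vanishing cycle of $uv$ once, so the Orlov functor of $E'$ sends it to a shift of the thimble. After rescaling $z$, this functor is $z\mapsto1$. By (W1), $\mathcal W(F_g)$ is the pushout of
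$$\mathcal A\otimes\mathbb C[z^{\pm1}]\longleftarrow\mathcal R\otimes\mathbb C[z^{\pm1}]\longrightarrow\mathcal R.$$

Tensoring a category with $\mathbb C[z^{\pm1}]$ takes the colimit of the constant diagram over $S^1$. The pushout is therefore the colimit of the constant diagram $\mathcal A$ over $S^1$, formed in categories under $\mathcal R$. Since $S^1=\mathrm{pt}\sqcup_{S^0}\mathrm{pt}$,
$$\mathcal W(F_g)\simeq\mathcal A\sqcup_{\mathcal A\sqcup_{\mathcal R}\mathcal A}\mathcal A.\tag{7}$$

**Step 2: the pushout is a tensor algebra.** Since $\mathcal W(\mathbb C^2)=0$, stop removal shows that a generator of $\mathcal R$ maps to a split-generator of $\mathcal A$. Let $R\to A'$ be the map of their endomorphism algebras. Then $A'$ is Morita equivalent to $A$, and (7) can be computed in dg algebras.

Choose $R$ cofibrant and $A'=R\langle x_i\rangle$ semifree. The Baues–Lemaire cylinder [BL] is $R\langle x_i,x_i',\xi_i\rangle$, with
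$$\partial\xi_i=x_i-x_i'-D(\partial x_i).$$
Here $D$ is the derivation, relative to the two inclusions of $A'$, with $D|_R=0$ and $Dx_i=\xi_i$. The homotopy pushout (7) is obtained by setting $x_i=x_i'$. The result is $T_{A'}(M)$, where
$$M=\Omega^1_{A'/R}[1]\simeq\operatorname{Cone}(A'\otimes_RA'\to A').$$
This is the twist of the Orlov functor, so it is invertible by (W2). Transporting $M$ to $A$, we obtain $\mathcal W(F_g)\simeq\operatorname{Perf}T$ with $T=T_A(M)$.

**Step 3: identifying $M$.** Apply $A\otimes_T(-)\otimes_TA$ to the diagonal bimodule of $T$. By (1), the result is $A\oplus M[1]$. Base change commutes with duals of perfect modules, so (W3) gives
$$A^!\oplus M^![-1]\simeq A[-3]\oplus M[-2].$$

The category of perfect $A$-bimodules is Krull–Schmidt. The diagonal bimodule is indecomposable: an idempotent acts on each exceptional object by $0$ or $1$, and these values agree by the connectedness in (S4). Hence every invertible bimodule is indecomposable. It follows that $A^!\simeq A[-3]$ or $A^!\simeq M[-2]$.

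In the first case the Serre functor would be $[3]$, which is impossible in a category with an exceptional object. Therefore $M\simeq S^{-1}[2]$. Formula (6) follows from (2) and (W3). ∎

## 5. Proof of Theorem 3

Completing the square shows that $z^2+g_{q,r}$ is the cusp singularity $T_{2,q,r}$. Suspension does not change the directed Fukaya category [Se2]. Keating's theorem [Kea] therefore gives
$$\operatorname{Perf}A\simeq D^b\mathrm{Coh}(\mathbb X),$$
where $\mathbb X$ is the orbifold projective line with three points of orders $2,q,r$. In particular $\mu=q+r+1$. Under this equivalence, $S^{-1}[2]$ is tensor product with $\omega^{-1}[1]$, where $\omega$ is the canonical bundle.

For this family, Proposition 4.1 also follows from [Li1] and the Legendrian surgery formula. So the counterexample does not depend on our proof of that proposition.

We compute $Z_m$ locally on the coarse space $\pi:\mathbb X\to\mathbb P^1$. Locally $\mathbb X=[\operatorname{Spec}O/\mu_a]$, and $\omega$ is given by a faithful character $\psi$ of $\mu_a$. Hochschild homology with coefficients in $\omega^{-m}[m]$ is then
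$$\bigoplus_{\gamma\in\mu_a}\big(HH_*(O,O\gamma)\otimes\psi^{-m}\big)^{\mu_a}[m].$$

For $\gamma=1$ we have $HH_*(O,O)=O\oplus\Omega^1_O[1]$. For $\gamma\ne1$, the Koszul resolution shows that $HH_*(O,O\gamma)$ is $\mathbb C$ in degree $0$, supported at the fixed point, with trivial $\mu_a$-action.

The operator $t$ moves one odd local generator of $\omega^{-1}[1]$ past the other $m-1$ generators and past $\gamma$. It therefore acts on the $\gamma$-summand by
$$(-1)^{m-1}\psi(\gamma)^{\pm1}.$$
So the invariants come from $\gamma=1$ when $m$ is odd, and from $\gamma=-1$ when $m$ is even. In the second case, a point of order $a$ contributes exactly when $a$ is even and $a\mid m$.

The local-to-global spectral sequence degenerates on a curve, and we obtain
$$Z_m\cong\begin{cases}H^*(\mathbb X,\omega^{-m})[m]\oplus H^*(\mathbb X,\omega^{1-m})[m+1]&m\text{ odd},\\ \mathbb C^{e(m)}[m]&m\text{ even}.\end{cases}\tag{8}$$

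Since $\deg\omega=\frac12-\frac1q-\frac1r>0$, negative powers of $\omega$ have no sections. Also
$$\deg\pi_*\omega^j=j-\lceil j/2\rceil-\lceil j/q\rceil-\lceil j/r\rceil=h(j)-1.$$
By Riemann–Roch and Serre duality, $\dim H^1(\omega^{1-j})=\dim H^0(\omega^j)$ equals $h(j)$ for $j\ge2$ and $0$ for $j=1$.

In homological degrees, (8) therefore contributes as follows.

- For odd $m\ge3$: dimension $h(m+1)$ in degree $m-1$, and $h(m)$ in degree $m$.
- For $m=1$: only $H^0(\mathcal O)=\mathbb C$, in degree $2$, since $h(2)=0$.
- For even $m$: dimension $e(m)$ in degree $m$.

Since $e(2)=1$, the space $\bigoplus_mZ_m$ has dimension $v_j$ in degree $j$. Formula (6) finishes the proof. ∎

*Remark.* Formula (8) also applies when $\deg\omega=0$. For $(q,r)=(4,4)$ and $(3,6)$ it gives constant ranks $3$ and $2$, in agreement with [APZ, Theorem C].

## 6. The lower bound

In this section $g$ is not topologically quasihomogeneous, so the set $\mathcal C$ in (S3) is non-empty.

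**Proposition 6.1.** *If $s\ge1$ and $m=N(s+1)$, then $\dim Z_{m-1}+\dim Z_m\ge s$.*

By (5), the bimodule $P$ of Lemma 3.2 is $S$. By Lemma 3.1, $\dim Z_l=\dim\operatorname{Cyc}_l(A,S)$ for all $l$. It therefore suffices to construct $s$ functionals as in Lemma 3.2. To do so we may extend scalars and reduce gradings modulo $2$, since neither changes total dimensions.

### 6.1. Curves on $\Sigma$

The curves in $\mathcal C$ need not be exact. We therefore use the $\mathbb Z/2$-graded derived Fukaya category $\mathcal F$ of $\Sigma$ over the Novikov field $\Lambda$ [AS, §2]. For an oriented non-contractible simple closed curve $C$, let $C_\lambda$ denote $C$ with the bounding spin structure and a local system of holonomy $\lambda\in\mathbb C^*$.

The endomorphism algebra of $\mathbf V=\bigoplus V_j$ is $B\otimes\Lambda$, because the $V_j$ are exact. Below, $\operatorname{Hom}$ includes both parities. We use three standard facts.

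**(F1)** An isotopy that sweeps zero area and preserves the brane data gives an isomorphism [AS, §2.3]. Moreover $\operatorname{Hom}(C_\lambda,C_{\lambda'})$ is $H^*(S^1;\Lambda)$ if $\lambda=\lambda'$, and is zero otherwise.

**(F2)** Let $\mathrm{Tw}_Y(Z)=\operatorname{Cone}(\operatorname{Hom}(Y,Z)\otimes Y\to Z)$ be the spherical twist. For a curve $Z$ with brane data, $\mathrm{Tw}_{C_1}(Z)\cong\delta_C(Z)$ with the transported data. This is Seidel's exact triangle [Se1, Thm. 17.16]. For non-exact curves on surfaces, see [Ab] and [AS, §2].

**(F3)** If $C$ and $C'$ are non-isotopic as unoriented curves, then $\dim\operatorname{Hom}(C_\lambda,C'_{\lambda'})=i(C,C')$.

To see (F3), split the Floer complex over the $\pi_1\Sigma$-orbits of pairs of lifts to the universal cover. These pairs have trivial stabilizers. In each summand, rescaling the generators removes areas and holonomies. Cancelling bigons then leaves one generator if the endpoints of the lifts are linked, and none otherwise.

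We also need a case of [FM, Prop. 3.4]. For positive integers $l_C$ and a simple closed curve $V$,
$$i\Big(V,\ \prod_{C\in\mathcal C}\delta_C^{\,l_C}(V)\Big)=\sum_{C\in\mathcal C}l_C\,i(V,C)^2.\tag{9}$$

Let $\tau=\mathrm{Tw}_{V_1}\cdots\mathrm{Tw}_{V_\mu}$. By (F2), it acts on curves as $\varphi$. For $Y\in\mathcal F$, let $\underline Y=\hom(\mathbf V,Y)$ be the associated $B$-module.

Expanding the iterated cone $\tau Y$ gives the bar complex of the directed algebra $A$, as in [Se1, §5]. That is, $\tau Y=\operatorname{Cone}(\underline Y\otimes_A\mathbf V\to Y)$. Hence, naturally in $Y$,
$$\underline Y\otimes_BQ\simeq\underline{\tau Y}.\tag{10}$$
Under (10), $\sigma$ is induced by the composite $\sigma_Y:Y\to\tau Y$ of the natural maps $Z\to\mathrm{Tw}_{V_j}Z$. Iterating gives $H^*(Q^m)=\operatorname{Hom}(\mathbf V,\tau^m\mathbf V)$. By naturality, for $x:\mathbf V\to Y$ and $f\in H^*(Q^m)$, the element $x\otimes f$ corresponds to $\tau^m(x)\circ f$.

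### 6.2. Periodic objects

Fix $K\in\mathcal C$.

**Lemma 6.2.** *Some vanishing cycle $V=V_l$ has $i(V,K)>0$.*

*Proof.* Otherwise we may isotope the curves so that $K$ is disjoint from all the $V_j$. By (S4), their union is connected and carries $H_1(\Sigma)$. So $K$ separates $\Sigma$ into $\Sigma_1\supset\bigcup V_j$ and $\Sigma_2$, and
$$H_1(\Sigma_2,K)=H_1(\Sigma,\Sigma_1)=0.$$
Then $\Sigma_2$ is a disc or an annulus, contradicting (S3). ∎

Let $d$ be the least positive integer such that $\varphi^dK$ is isotopic to $K$ as an unoriented curve. Then $d\mid N$. The curves $K^j=\varphi^jK$, $0\le j<d$, represent distinct members of $\mathcal C$.

**Lemma 6.3.** *For each $\lambda$ there is an even isomorphism $\tau^dK_\lambda\cong K_\lambda$. The morphism $\sigma$ vanishes on*
$$X_\lambda=\bigoplus_{j=0}^{d-1}\tau^jK_\lambda.$$

*Proof.* The map $\varphi^d$ preserves the orientation of $K$. Otherwise the mapping torus of $\varphi$, which lies in $S^3$, would contain an embedded Klein bottle.

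The map $\varphi$ is exact, so the Liouville form has the same integral over $K$ and $\varphi^dK$. An isotopy between them therefore sweeps zero area. Facts (F1) and (F2) give the isomorphism.

If $d>1$, then $\operatorname{Hom}(\tau^jK_\lambda,\tau^{j+1}K_\lambda)=0$ by (F3), so $\sigma$ vanishes.

If $d=1$, then the even morphism $\sigma:K_\lambda\to\tau K_\lambda\cong K_\lambda$ is zero or invertible. Suppose it is invertible. Among the twists making up $\tau$, let $\mathrm{Tw}_{V_j}$ be the first one applied for which $\operatorname{Hom}(V_j,K_\lambda)\ne0$. It exists by Lemma 6.2 and (F3).

The morphism $\sigma$ factors through $K_\lambda\to\mathrm{Tw}_{V_j}K_\lambda$. This map is therefore a split monomorphism, and its cone is non-zero. But the even endomorphism ring of $\mathrm{Tw}_{V_j}K_\lambda$ is $\Lambda$, so that object is indecomposable. This is a contradiction. ∎

### 6.3. Interpolation

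Let $m=N(s+1)$ and $V'=\tau^mV$, with $V$ as in Lemma 6.2. Given $\lambda_1,\dots,\lambda_s\in\mathbb C^*$, put $Y_{a,j}=\tau^jK_{\lambda_a}$ for $1\le a\le s$ and $0\le j<d$.

**Lemma 6.4.** *For generic $(\lambda_1,\dots,\lambda_s)$, composition defines a surjection*
$$\eta:\operatorname{Hom}(V,V')\longrightarrow U:=\bigoplus_{a,j}\operatorname{Hom}_\Lambda\big(\operatorname{Hom}(V',Y_{a,j}),\operatorname{Hom}(V,Y_{a,j})\big).$$

*Proof.* The object $V'$ is a curve isotopic to $\prod_C\delta_C^{(s+1)k_C}(V)$. In particular $i(V',K^j)=i(V,K^j)$. Both $V$ and $V'$ meet $K$ essentially, so neither is isotopic to any $K^j$. By (F3) and (9),
$$\dim\operatorname{Hom}(V,V')=(s+1)\sum_Ck_C\,i(V,C)^2,\qquad\dim U=s\sum_ji(V,K^j)^2.$$

Let $V''$ be obtained by applying the $sd$ inverse twists $\mathrm{Tw}_{Y_{a,j}}^{-1}$ to $V'$, in a fixed order.

First take all $\lambda_a=1$. By (F2), $V''$ is a curve isotopic to
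$$\prod_j\delta_{K^j}^{-s}\ \prod_C\delta_C^{(s+1)k_C}(V).$$
All total exponents are still positive. So (F3) and (9) give
$$\dim\operatorname{Hom}(V,V'')=\dim\operatorname{Hom}(V,V')-\dim U.$$

Now let the $\lambda_a$ vary, keeping the Floer data fixed and forming the twists at chain level. Then $\operatorname{Hom}(V,V'')$ is the cohomology of a differential on a fixed finite-dimensional space. Its entries are Novikov series whose coefficients are Laurent polynomials in the $\lambda_a$. A minor that is non-zero at $(1,\dots,1)$ remains non-zero on a non-empty Zariski open set. Hence, for generic $\lambda_a$,
$$\dim\operatorname{Hom}(V,V'')\le\dim\operatorname{Hom}(V,V')-\dim U.\tag{11}$$

Generic $\lambda_a$ are distinct, so the $Y_{a,j}$ are pairwise orthogonal by (F1) and (F3). The inverse twists then combine into one exact triangle
$$V''\to V'\to\bigoplus_{a,j}\operatorname{Hom}(V',Y_{a,j})^\vee\otimes Y_{a,j}.$$
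Applying $\operatorname{Hom}(V,-)$ turns the second arrow into $\eta$. Therefore
$$\dim\operatorname{Hom}(V,V'')=\dim\operatorname{Hom}(V,V')+\dim U-2\operatorname{rank}\eta.$$
With (11), this gives $\operatorname{rank}\eta\ge\dim U$. ∎

### 6.4. Proof of Proposition 6.1

Choose the $\lambda_a$ as in Lemma 6.4. Lemma 6.3 gives even isomorphisms $\rho_a:\tau X_{\lambda_a}\to X_{\lambda_a}$ that permute the summands cyclically.

By (10) and Lemmas 3.3 and 6.3, these define $t$-invariant functionals $\chi_1,\dots,\chi_s$ on $H_*\operatorname{Tr}_B(Q^m)$ that vanish on the image of $\sigma_*$. It remains to show that they are independent.

Since $d\mid m$, the map $\theta_a(x)=\rho_a^{(m)}\circ\tau^m(x)$ restricts to isomorphisms
$$\operatorname{Hom}(V,Y_{a,j})\xrightarrow{\ \sim\ }\operatorname{Hom}(V',Y_{a,j}).$$
For $f\in\operatorname{Hom}(V,V')\subset H^*(Q^m)$, Lemma 3.3 gives
$$\chi_a([f])=\sum_j\operatorname{str}_{\operatorname{Hom}(V,Y_{a,j})}\big(x\mapsto\theta_a(x)\circ f\big).$$

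By Lemma 6.4, the $sd$ endomorphisms in these formulas can be prescribed independently. Also $\operatorname{Hom}(V,Y_{a,0})\ne0$ by Lemma 6.2.

Choose $f_a$ that induces an even rank one projector on $\operatorname{Hom}(V,Y_{a,0})$ and zero on all other summands. Then $\chi_a([f_a])=\pm1$, and $\chi_{a'}([f_a])=0$ for $a'\ne a$. So the functionals are independent, and Lemma 3.2 applies. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** Part (a) follows from (S2) and [APZ, Theorems A–C].

For (b), sum Proposition 6.1 over $s=1,\dots,J$. The pairs $\{m-1,m\}$ are disjoint because $N\ge2$. Thus
$$\sum_{m\le N(J+1)}\dim Z_m\ge J(J+1)/2.$$
By Lemma 3.1 and (6), these spaces contribute to $SH^k(F_g)$ with $|k|\le C'J$, for a constant $C'$. By (S5), the degrees $k\ge0$ have finite total dimension. Hence
$$\sum_{1\le k\le C'J}s_{-k}(g)\ge J^2/2-O(1),$$
which proves (b). ∎

**Proof of Theorem 2.** Condition 1 forces $g$ to be topologically quasihomogeneous, by Theorem 1(b). By (S1) and (S2), conditions 1 and 2 depend only on the topological type of $g$. Their equivalence therefore follows from [APZ, Theorem D].

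A reduced weighted homogeneous polynomial has the form $x^\epsilon y^{\epsilon'}\prod_j(x^p-c_jy^a)$ with $\gcd(p,a)=1$. Its branches are all smooth exactly when the product is empty or $\min(p,a)=1$. Up to exchanging $x$ and $y$, this gives the types in condition 3. By (S1), conditions 2 and 3 are equivalent.

Finally, for $n\ge2$ and $a\ge3$, take
$$g=x(x-y^a)\prod_{j=1}^{n-1}(x-jy^2).$$
It has $n+1$ smooth branches, so $X_g$ has a small resolution. The intersection numbers of pairs of branches take both values $2$ and $a$. For the types in condition 3 they take at most one value greater than $1$. So these curves give infinitely many counterexamples for each $n\ge2$. ∎

**Proof of Corollary 4.** (a) By (S6) and Theorem 1, the curve defining the first singularity is topologically quasihomogeneous. By (S2), both singularities are deformation equivalent to invertible ones with the same contact links. Now apply [APZ, Theorem E].

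(b) By (S6) and Theorem 3, the contact link determines every $v_j$, and hence $\frac1q+\frac1r$. Suppose $(q,r)$ and $(q',r')$ give the same numbers $v_j$, with $q<q'$. Then $q<q'\le r'<r$. So $h(q+1)$ is smaller by one for $(q,r)$ than for $(q',r')$.

If $q$ is even, the two values of $v_{q+1}$ differ. If $q$ is odd, then $e(q-1)=1$ for both pairs, so the two values of $v_{q-1}$ differ. Hence $q=q'$, and then $r=r'$. ∎
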